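\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\F}{\mathcal{F}}

\title{A Short Proof that Non-Clairvoyant Scheduling\\ is Hard for Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider parallel jobs that arrive over time at a machine with $m$ identical
processors. A job is a directed acyclic graph of unit-length subjobs, a
non-clairvoyant scheduler learns of a subjob only once its predecessors are
done, and the objective is the maximum flow time. Agrawal, Druzgal, Prabhu, and
Zhao recently proved that every such scheduler, deterministic or randomized, has
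competitive ratio $\Omega(\min\{m,\opt\})$, where $\opt$ is the offline optimum.
Their adversary builds out-forests layer by layer in reaction to the scheduler.

We give a simpler proof. All our jobs start as the same tree, a root with $m-1$
paths attached. The adversary edits a job at most once, by moving its unrevealed
work behind one long path. A single fixed timetable bounds the optimum on all of
the resulting instances, and every job is an out-tree.
\end{abstract}

\section{Introduction}

A parallel program can be modeled as a directed acyclic graph (DAG) of tasks that
unfolds as the program runs. When such programs arrive online and share $m$
processors, the scheduler sees the tasks that are ready to run, but not what
lies behind them. We ask how well this \emph{non-clairvoyant} scheduler can
control the \emph{maximum flow time}, the longest time that any job spends in
the system.

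For sequential jobs, First-In-First-Out (FIFO) is
constant-competitive~\cite{bcm98}. It remains so for DAG jobs if its processors
are slightly faster than those of the optimum~\cite{allm16}. Without extra
speed, Agrawal, Moseley, Newman, and Pruhs~\cite{amnp24} showed that the ratio of
FIFO is $\Omega(\log m)$ on out-trees, and asked whether some other
non-clairvoyant algorithm has a constant ratio. Agrawal, Druzgal, Prabhu, and
Zhao~\cite{adpz26} settled the question. Their main theorem is a lower bound of
$\Omega(\min\{m,\opt\})$ for all deterministic and randomized algorithms, and
they also give an algorithm that matches it.

In this paper we give a simpler, self-contained proof of their lower bound, in
the following explicit form.

\begin{theorem}\label{thm:main}
Let $m,L\ge4$ be integers and let $c:=\lfloor\min\{m,L\}/4\rfloor$. For every
deterministic or randomized non-clairvoyant algorithm $\ALG$ on $m$ processors,
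there is a fixed instance $I$, all of whose jobs are out-trees, with
\[
L\le\opt(I)\le 3L
\qquad\text{and}\qquad
\mathbb{E}\bigl[F_{\max}(\ALG(I))\bigr]\ge cL/2 .
\]
Hence $\ALG$ has competitive ratio $\Omega(\min\{m,\opt\})$, even against an
oblivious adversary.
\end{theorem}

The last sentence follows from the first part because the ratio on $I$ is at
least $c/6$, and $c\ge\min\{m,L\}/8\ge\min\{m,\opt(I)\}/24$. When $m$ or $\opt$
is bounded by a constant, it only says that the ratio is $\Omega(1)$, which is
trivial.

\subsection{Technical Overview}

\paragraph{The Earlier Proof.}
We keep the overall plan of~\cite{adpz26}. A job with about $mL$ subjobs arrives
every $L$ timesteps. The offline schedule keeps up by running each job's
critical path first. Once every $c$ arrivals, all alive jobs turn sequential
together, so the online algorithm wastes capacity and its backlog grows. Random
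repetition then extends the bound to randomized algorithms.

This plan fails if the algorithm can stockpile ready subjobs. To prevent that,
the jobs of~\cite{adpz26} consist of $\Theta(L)$ layers, each hidden behind a
\emph{key} subjob of the layer before. The adversary follows the algorithm step
by step. It names as key a subjob that the algorithm leaves for last, and it
picks the width of each new layer according to the current time, the age of the
job, and the work remaining. Bounding the optimum then requires counting the
layers that these rules can create.

\paragraph{Spiders Instead of Layers.}
Our observation is that the shape of a job can prevent stockpiling by itself. A
\emph{spider}, which is a root with $m-1$ paths attached, never has more than
$m-1$ ready subjobs, in whatever order it is processed. So we release spiders and
leave the algorithm alone. When the time comes to stall it, we \emph{fold} each
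alive spider: we lengthen one unfinished path and hang the unrevealed subjobs of
the other paths from its end. The algorithm cannot tell that the job did not have
this shape all along. The offline schedule loses little, since it can run the
long path first and then the other paths side by side, as it would have anyway.

Layers, keys, and the step-by-step adversary thus all disappear. Moreover, the
offline schedule works for an arbitrary sequence of spiders and folds, so in the
randomized case we can just draw every job independently and uniformly.

\section{Preliminaries}

We use the model of~\cite{adpz26}.

\paragraph{Jobs and Schedules.}
An instance is a finite set of jobs with nonnegative integer release times. A job
is a DAG whose vertices are called \emph{subjobs}. It is an \emph{out-tree} if one
subjob, the root, has no incoming edge and every other subjob has exactly one,
coming from its \emph{parent}. A subjob is \emph{ready} at time $t$ if its job is
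released by time $t$, its predecessors were all processed before timestep $t$, and
it was not. In each timestep $t=0,1,2,\dots$, a schedule processes at most $m$
ready subjobs.

\paragraph{Maximum Flow Objective.}
A job whose last subjob is processed in timestep $t$ is \emph{complete} from time
$t+1$ on. It is \emph{alive} from its release until it is complete, and the length
of this period is its \emph{flow time}. We write $F_{\max}$ for the largest flow
time in a schedule, and $\opt(I)$ for the least $F_{\max}$ over all schedules of
$I$. The competitive ratio of $\ALG$ on $I$ is
$\mathbb{E}[F_{\max}(\ALG(I))]/\opt(I)$.

\paragraph{Non-Clairvoyant Algorithms.}
A subjob is \emph{revealed} when it first becomes ready. A deterministic
non-clairvoyant algorithm decides what to process in timestep $t$ from the
releases up to time $t$, the subjobs revealed by time $t$, and the edges among
those subjobs. A randomized algorithm is a distribution over deterministic ones.
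The adversary is \emph{oblivious}: the instance does not depend on the random
choices.

\section{Lower Bound for Non-Clairvoyant Algorithms}

We now prove Theorem~\ref{thm:main}. Fix $m$, $L$, and $c$ as in its statement,
and note that $c\ge1$ and
\begin{equation}\label{eq:c}
cm\le mL/4,\qquad cL\le mL/4 .
\end{equation}

\paragraph{Lower Bound Instances.}
The \emph{spider} consists of a root and $m-1$ \emph{legs}, each a path of $L$
subjobs that starts at a child of the root. A \emph{fold} of the spider is
obtained in two steps (see Figure~\ref{fig:fold}).
\begin{enumerate}
\item Choose a leg and lengthen it by $L-1$ new subjobs. This leg and the root
form the \emph{spine}, a path of $2L$ subjobs. Its last subjob is the \emph{tip}.
\item Choose a set $S$ of subjobs off the spine, and replace the parent of each of
them by the tip.
\end{enumerate}
Subjobs keep their names when the spider is folded. Let $\F$ be the finite set
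consisting of the spider and all its folds. Every job in $\F$ is an out-tree with
at least $(m-1)L$ and at most $mL$ subjobs. We identify a sequence of jobs from
$\F$ with the instance that releases them at times $0,L,2L,\dots$ in order. All
instances below have this form.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=Stealth,x=1cm,y=0.6cm,font=\small,
  vtx/.style={draw,circle,minimum size=3.2mm,inner sep=0pt},
  done/.style={vtx,fill=black!55},
  ready/.style={vtx,very thick},
  hid/.style={vtx,densely dotted}]
\begin{scope}
  \node[anchor=east] at (-0.5,-1) {spider};
  \node[done] (r) at (0,-1) {};
  \node[done] (a1) at (1,0) {};  \node[done] (a2) at (2,0) {};
  \node[ready] (a3) at (3,0) {}; \node[hid] (a4) at (4,0) {};
  \node[done] (b1) at (1,-1) {}; \node[ready] (b2) at (2,-1) {};
  \node[hid] (b3) at (3,-1) {};  \node[hid] (b4) at (4,-1) {};
  \node[done] (c1) at (1,-2) {}; \node[done] (c2) at (2,-2) {};
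  \node[ready] (c3) at (3,-2) {}; \node[hid] (c4) at (4,-2) {};
  \foreach \p/\q in {r/a1,a1/a2,a2/a3,a3/a4,r/b1,b1/b2,b2/b3,b3/b4,
                     r/c1,c1/c2,c2/c3,c3/c4}
    \draw[->] (\p) -- (\q);
\end{scope}
\begin{scope}[shift={(0,-3.8)}]
  \node[anchor=east] at (-0.5,-1) {fold};
  \node[done] (r) at (0,-1) {};
  \node[done] (a1) at (1,0) {};  \node[done] (a2) at (2,0) {};
  \node[ready] (a3) at (3,0) {}; \node[hid] (a4) at (4,0) {};
  \node[hid] (a5) at (5,0) {};   \node[hid] (a6) at (6,0) {};
  \node[hid] (a7) at (7,0) {};   \node at (7,0.7) {tip};
  \node[done] (b1) at (1,-1) {}; \node[ready] (b2) at (2,-1) {};
  \node[done] (c1) at (1,-2) {}; \node[done] (c2) at (2,-2) {};
  \node[ready] (c3) at (3,-2) {};
  \node[hid] (s1) at (8,0) {};   \node[hid] (s2) at (8,-1) {};
  \node[hid] (s3) at (8,-2) {};  \node at (8.55,-1) {$S$};
  \foreach \p/\q in {r/a1,a1/a2,a2/a3,a3/a4,a4/a5,a5/a6,a6/a7,
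                     r/b1,b1/b2,r/c1,c1/c2,c2/c3,a7/s1,a7/s2,a7/s3}
    \draw[->] (\p) -- (\q);
\end{scope}
\end{tikzpicture}
\caption{A partly processed spider with $m=L=4$, and the fold chosen in
Lemma~\ref{lem:fold}. Gray subjobs are processed, bold ones are ready, and dotted
ones are unrevealed. The two jobs look the same to the algorithm.}
\label{fig:fold}
\end{figure}

\begin{lemma}\label{lem:opt}
Every nonempty sequence $I$ of jobs from $\F$ has $L\le\opt(I)\le3L$.
\end{lemma}

\begin{proof}
In an unfolded spider, call the root and the first leg the spine. Every spine has
more than $L$ subjobs, so $\opt(I)\ge L$.

For the upper bound, process the spine of each job on one processor during the
first $2L$ timesteps after its release. In the $j$th of the next $L$ timesteps,
process the $j$th subjob of each of the other $m-2$ original legs. This respects
all edges, because the parent of a subjob off the spine is either on the spine or
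the previous subjob of its original leg. At any time at most two jobs are in the
first stage and at most one is in the second, so $2+(m-2)=m$ processors suffice.
\end{proof}

The next lemma shows that an alive spider can be stalled at any time.

\begin{lemma}\label{lem:fold}
Run a deterministic non-clairvoyant algorithm on some instance, and suppose that a
spider is alive at time $t$. This spider can be replaced by a fold so that the
algorithm's schedule before time $t$ is unchanged, and no continuation of that
schedule processes more than $m+L$ subjobs of the fold in timesteps
$t,\dots,t+L-1$.
\end{lemma}

\begin{proof}
Since the spider is alive, the last subjob of some leg is unprocessed at time $t$.
Lengthen this leg into the spine, and let $S$ consist of all subjobs off the spine
that are not revealed by time $t$.

Each subjob revealed by time $t$ keeps its parent. Every other subjob of the fold
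has a parent that the original run does not process before time $t$. By induction
on time, the algorithm therefore sees the same input through time $t$ and makes
the same decisions.

At time $t$ the last $L$ subjobs of the spine are unprocessed, so no subjob of $S$
is ready before time $t+L$. Until then, a schedule can process only spine subjobs,
at most one per timestep, and the subjobs off the spine that were ready at time
$t$, at most one per leg. This is at most $L+m$ subjobs in all.
\end{proof}

We now prove the deterministic lower bound. We allow an arbitrary prefix $\sigma$
of earlier jobs, which will be useful in the randomized case.

\begin{lemma}\label{lem:det}
For every deterministic non-clairvoyant algorithm $\ALG$ and every finite sequence
$\sigma$ of jobs from $\F$, there is a sequence $\tau$ of $4c^2$ jobs from $\F$ such
that $F_{\max}(\ALG(I))>cL$ for every instance $I$ that begins with $\sigma\tau$.
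\end{lemma}

\begin{proof}
We build $\tau$ in $4c$ \emph{blocks} of $c$ jobs. Suppose the earlier jobs are
fixed and the next block is to be released at times
$s,\,s+L,\,\dots,\,t:=s+(c-1)L$. Tentatively make all its jobs spiders, and run
$\ALG$ up to time $t$. Then use Lemma~\ref{lem:fold} to fold, one after another,
those of the $c$ spiders that are alive at time $t$. This fixes the block. Jobs
added later arrive after time $t$, so they do not change the run up to that time.

Let $I$ begin with $\sigma\tau$, and suppose that every flow time of $\ALG$ on $I$ is
at most $cL$. The \emph{backlog} at a given time is the number of unprocessed
subjobs, revealed or not, in jobs released strictly before that time.

Consider a block, with $s$ and $t$ as above. All earlier jobs were released by time
$s-L=t-cL$, so they are complete at time $t$. In timesteps $t,\dots,t+L-1$, then,
$\ALG$ can work only on the folds of this block, and by Lemma~\ref{lem:fold}
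and~\eqref{eq:c} it processes at most $c(m+L)\le mL/2$ subjobs. From time $s$ to
time $t+L$ the backlog therefore grows by at least
\[
\underbrace{c(m-1)L}_{\text{released}}
\;-\;\underbrace{\bigl((c-1)mL+mL/2\bigr)}_{\text{processed}}
\;=\;mL/2-cL\;\ge\;mL/4 .
\]
At the end of the last block the backlog is thus at least $4c\cdot mL/4=cmL$. But
only the last $c-1$ jobs of $\tau$ can contribute to it, since all earlier jobs were
released at least $cL$ timesteps before. These jobs have at most $(c-1)mL$
subjobs, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a deterministic algorithm, apply Lemma~\ref{lem:det} with $\sigma$ empty, and
then Lemma~\ref{lem:opt}.

For a randomized algorithm, let $K:=|\F|^{4c^2}$. Let $I$ consist of $K$ segments of
$4c^2$ jobs each, with every job drawn independently and uniformly from $\F$. Fix
the algorithm's random choices. Given the jobs $\sigma$ that precede a segment, the
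segment equals the sequence $\tau$ of Lemma~\ref{lem:det} with probability $1/K$.
Hence $F_{\max}>cL$ with probability at least $1-(1-1/K)^K\ge1/2$. Averaging over
the algorithm's random choices, we find that some fixed $I$ has
$\mathbb{E}[F_{\max}(\ALG(I))]\ge cL/2$. By Lemma~\ref{lem:opt}, this $I$ has
$L\le\opt(I)\le3L$.
\end{proof}

\section{Related Work}

The closest work is~\cite{adpz26}, where the lower bound was first proved. As
explained in the overview, we take from it the release pattern, the idea of stalling
all alive jobs together, the backlog argument, and the use of random repetition.
Our contribution is the spider and its fold, which replace the adaptive layered
construction. The same paper proves a matching upper bound and determines the
optimal ratio for batched arrivals. We do not revisit those results.

Letting an unfinished piece of work turn out to be long is a standard move in
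non-clairvoyant lower bounds~\cite{mpt94,sww95}. For tasks that are revealed only
when their predecessors finish, Epstein~\cite{epstein98} proved lower bounds
approaching $2$ for the makespan. The passage from deterministic to randomized lower
bounds, for problems whose cost is a maximum over rounds, is treated in general by
Mikkelsen~\cite{mikkelsen16}. Our proof does not rely on any of these results.

\section{Conclusions}

The $\Omega(\min\{m,\opt\})$ lower bound already holds for spiders that are edited at
most once each. Against a deterministic algorithm, $4c^2$ such jobs suffice. Against
a randomized algorithm we use exponentially many, because the instance has to guess
the algorithm's progress on every leg. We do not know whether polynomially many jobs
can force the same ratio in that case.

\section*{AI Disclosure}

The proof and the text of this paper were produced by Claude, an AI model.

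\end{document}
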